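\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\SM}{\mathrm{SM}_{n,k}}
\newcommand{\Tribes}{\mathrm{Tribes}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\List}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\ymid}{y_{\mathrm{mid}}}

\title{String Matching: Communication for Long Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Two players hold complementary parts of an $n$-bit text and a $k$-bit pattern, and want to know whether the pattern occurs in the text. Golovnev, G\"o\"os, Reichman, and Shinkar studied the randomized communication complexity of this problem under the worst partition of the bits, and left an exponential gap for long patterns. We improve both of their bounds.
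\begin{itemize}[itemsep=4pt]
\item {\bf Upper bound.}~~Under every partition, $O(\log k\cdot n/k+\log^2k)$ bits suffice. For $k=n/2$ this lowers the cost from $O(\sqrt{n\log n})$ to $O(\log^2 n)$. It confirms their conjectures that matching a long pattern and finding the period of a string are both easy.
\item {\bf Lower bound.}~~For $k\le n/2$, some partition requires $\Omega(\frac{\log k}{\log\log k}\cdot n/k)$ bits, where the previous bound was $\Omega(\log\log k\cdot n/k)$. The complexity is thus determined up to a factor $O(\log\log k)$ for all $k\le n/\log n$.
\end{itemize}
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Searching a text for a pattern becomes a communication problem once the data is spread over two machines. We number the positions of a string from $0$, and write $[i,j]=\{i,\ldots,j\}$ and $x[i,j]$ for the corresponding substring. For a text $x\in\{0,1\}^n$ and a pattern $y\in\{0,1\}^k$, say that $y$ \emph{occurs at} $s$ if $x[s,s+k-1]=y$. The \emph{string matching} function is
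\[
\SM(x,y)=1\qquad\text{iff}\qquad y\text{ occurs at some }s\in[0,n-k].
\]
Each of the $n+k$ input bits is given to either Alice or Bob, according to a bipartition that both of them know. If Alice has all of $x$ and Bob has all of $y$, hashing solves the problem. In general, neither player can see any long stretch of either string.

Golovnev, G\"o\"os, Reichman, and Shinkar~\cite{GGRS19} introduced this problem and proved the following bounds, which to our knowledge have not been improved since. For $k\le\sqrt n$ there is a deterministic protocol of cost $O(\log k\cdot n/k)$. For $k\ge\sqrt n$ there is a randomized protocol of cost $O(\log n\cdot\sqrt n)$, and of cost $O(\sqrt{n\log n})$ once $k\ge\sqrt{n\log n}$. Their lower bound is $\Omega(\log\log k\cdot n/k)$. They raised two questions.
\begin{enumerate}
\item \emph{Long patterns:} Where between $\log\log n$ and roughly $\sqrt n$ does the complexity of $\mathrm{SM}_{n,n/2}$ lie? They conjectured that it is nearer the lower end.
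\item \emph{Period finding:} Can the players find the shortest period of a string, when it is at most half the length, with polylogarithmic communication? They conjectured that they can.
\end{enumerate}
We prove both conjectures.

\subsection{Results: Communication Complexity}

Randomized protocols use public coins and err with probability at most $1/3$. Logarithms are to base $2$, and $\log\log k$ is read as $1$ when $k<4$.

\begin{restatable}[Communication Complexity]{theorem}{comm}\label{thm:comm}
Let $2\le k\le n$. The function $\SM$ satisfies:
\begin{itemize}
\item {\bf Upper bound:} Every bipartition of the input admits a randomized protocol of cost
\[O(\log k\cdot n/k+\log^2k).\]
\item {\bf Lower bound:} If $k\le n/2$, then for some bipartition every randomized protocol has cost
\[\Omega\Big(\frac{\log k}{\log\log k}\cdot n/k+\log k\Big).\]
The bound given by the first term holds already for a fixed pattern.
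\end{itemize}
\end{restatable}

\begin{restatable}[Period finding]{theorem}{period}\label{thm:period}
Under every bipartition of $x\in\{0,1\}^n$, a randomized protocol of cost $O(\log^2n)$ decides whether $x$ has a period of length at most $n/2$, and if so outputs the shortest one.
\end{restatable}

The cost $O(\log^2 n)$ was achieved in~\cite[Lemma~3.9]{GGRS19} by a protocol that may nondeterministically guess the period. Theorem~\ref{thm:period} removes the guess.

\begin{remark}
Two gaps remain. For $k\le n/\log n$ the bounds of Theorem~\ref{thm:comm} differ by a factor $O(\log\log k)$, and for $k=n/2$ they are $\Omega(\log n)$ and $O(\log^2n)$. The additive $\log k$ in the lower bound is an easy consequence of known one-way lower bounds (see~\cite{BJKK04}), and we include it to complete the picture. By Newman's theorem~\cite{New91}, both upper bounds also hold with private coins.
\end{remark}

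\paragraph{Techniques.}
Each string is the sum of Alice's part and Bob's part, so the players can cheaply evaluate linear functions of the input. We use Fourier coefficients taken through a smooth sliding window. At a fixed frequency, such a coefficient varies so smoothly with the position of the window that $O(\log^2k)$ bits describe it \emph{at all positions simultaneously}, up to inverse-polynomial error. One frequency therefore lets the players test many shifts at once, and both of them know which shifts have survived.

The main task is to choose the frequencies. We prove a dichotomy: at each frequency, the coefficient sequence either has no short approximate period, or is close to a single complex exponential with rational frequency. A sequence of the first kind leaves only $O(\log k)$ candidates in any interval of $k/10$ shifts. A sequence of the second kind has an $O(\log k)$-bit description and reveals the shift modulo some integer. We choose the frequencies so that the combined modulus at least doubles at each step.

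For the lower bound, we build a pattern that interleaves $\Theta(\log k/\log\log k)$ sequences with distinct prime periods. By the Chinese remainder theorem these can be shifted independently, and each of them encodes one coordinate of a set-disjointness instance.

\subsection{Results: Circuit Complexity}

As in~\cite{GGRS19}, a communication lower bound gives a lower bound on the number of gates in a threshold circuit, with no restriction on depth or weights. The following improves the bound $\Omega(\frac{n\log\log k}{k\log n})$ obtained there.

\begin{restatable}[Threshold circuits]{theorem}{threshold}\label{thm:threshold}
For $2\le k\le n/2$, every threshold circuit for $\SM$ has
$\Omega\big(\frac{n\log k}{k\log n\log\log k}\big)$ gates.
\end{restatable}

\section{More related work}

\paragraph{Sketches for cyclic shifts.}
The closest precedent for our protocol is the work of Crouch and McGregor~\cite{CM11}. They use the discrete Fourier transform to give linear sketches that detect cyclic shifts and find periods dividing the length of the string. The idea of recovering a period from the frequencies present in a string appears there. Andoni, Goldberger, McGregor, and Porat~\cite{AGMP13} give linear sketches for cyclic shifts with mismatches. These methods use the fact that a cyclic shift multiplies each Fourier coefficient by a root of unity. This fails in string matching, where the occurrence is surrounded by unknown text. The smaller sketches of Golan et al.~\cite{GKKPU20} are nonlinear, and each encoder must see a whole string.

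\paragraph{Other models.}
Bar-Yossef, Jayram, Krauthgamer, and Kumar~\cite{BJKK04} show that a text cannot be compressed into a short one-way message from which pattern queries can be answered. Streaming algorithms for matching~\cite{PP09} and for periodicity~\cite{EJS10} read the input in order, so they yield efficient protocols only when the owner of the bits changes rarely. Uzna\'nski~\cite{Uzn26} samples Fourier coefficients to approximate Hamming distances in a stream, after preprocessing the pattern offline. Kociumaka, Nogler, and Wellnitz~\cite{KNW26} study a different communication problem, in which a sender holding both strings encodes the approximate occurrences.

\paragraph{Borrowed tools.}
The windowed Fourier transform goes back to Gabor~\cite{Gab46}, and windows formed by repeatedly convolving a box are common in sparse Fourier algorithms (e.g.,~\cite{IK14}). Hashing by random projections reduced modulo $1$ is also known (e.g.,~\cite{Bou12}). Locating a periodic pattern by the place where its period breaks is standard in string algorithms (e.g.,~\cite{RV03}).

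\section{Communication Complexity}

This section contains the proofs of Theorems~\ref{thm:comm} and~\ref{thm:period}.
\comm*

For $k\le\sqrt n$ the upper bound is given by the deterministic protocol of~\cite[Theorem~1.1]{GGRS19}. The new protocol handles $k\ge\sqrt n$. In describing it we assume that $k$ exceeds a sufficiently large absolute constant, since otherwise $n=O(1)$. We write
\[
L=\lceil\log k\rceil,\qquad K=2^L,\qquad e(\alpha)=\exp(2\pi\mathrm i\alpha),
\]
and $\|\alpha\|$ for the distance from $\alpha\in\R$ to the nearest integer. Recall that $|e(\alpha)-1|\ge4\|\alpha\|$. An integer $p\ge1$ is a \emph{period} of a string $w$ if $w[i]=w[i+p]$ whenever both sides are defined.

\subsection{Shared vectors}

An object is \emph{public} if both players know it. A vector $w$ is \emph{shared} if $w=w^A+w^B$, where Alice knows $w^A$ and Bob knows $w^B$. The strings $x$ and $y$ are shared: each player writes $0$ in the positions of the other. The image of a shared vector under a public linear map is again shared. We need three subroutines.

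\begin{lemma}[\cite{FRPU94,Nis93}; see also~\cite{Vio15}]\label{lem:first}
If Alice and Bob each hold an $N$-bit string, they can find the first position where the strings differ, or report that there is none, with $O(\log(N/\delta))$ bits and error probability $\delta$.
\end{lemma}

Consider a shared integer vector whose shares have $K^{O(1)}$ entries of magnitude $K^{O(1)}$. By comparing fixed-length encodings of $w^A$ and $-w^B$, the players can find its first (or last) nonzero entry, if any, with $O(L)$ bits and error probability $K^{-2}$.

\begin{lemma}\label{lem:batch}
Let $w_1,\ldots,w_m\in\{-1,0,1\}^N$ be shared, with integer shares. The players can find the least $i$ with $w_i=0$, or report that there is none, with $O(m+\log(1/\delta))$ bits and error probability $\delta$.
\end{lemma}
\begin{proof}
The players keep a pointer $i$, initially $1$, for $T=8(m+\lceil\ln(1/\delta)\rceil)$ rounds. In each round with $i\le m$ they draw a uniform $\rho\in\{0,1\}^N$, compute $\langle\rho,w_i\rangle\bmod 2$ by exchanging two bits, and advance the pointer if the result is $1$. The pointer never passes a zero vector, and it passes a nonzero vector with probability $1/2$ in each round. So its final position is wrong with at most the probability that $T$ fair coins show fewer than $m\le T/4$ heads. This is at most $\exp(-T/8)\le\delta$.
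\end{proof}

The third subroutine looks up a shared vector in a public dictionary, allowing for noise.

\begin{lemma}\label{lem:lookup}
Let $w\in\C^N$ be shared, let $v_1,\ldots,v_M\in\C^N$ be public, and let $\eps,\Gamma>0$ satisfy $\Gamma\ge64N\eps$. With $O(\log(M/\delta))$ bits the players can compute a public list $\List\subseteq[1,M]$ such that:
\begin{enumerate}[label=(\roman*),noitemsep]
\item $\List$ contains every $i$ with $\|w-v_i\|_\infty\le\eps$;
\item with probability at least $1-\delta$, every $i\in\List$ has $\|w-v_i\|_\infty<\Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Identify $\C^N$ with $\R^{2N}$ and draw $\rho$ uniformly from the real cube with sides from $-1/\Gamma$ to $1/\Gamma$. The players announce $\langle\rho,w^A\rangle$ and $\langle\rho,w^B\rangle$ modulo $1$, each to within $1/64$. This costs $O(1)$ bits and gives a public estimate of every $\gamma_i=\|\langle\rho,w-v_i\rangle\|$ to within $1/32$. They discard $i$ if its estimate exceeds $1/16$.

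If $\|w-v_i\|_\infty\le\eps$, then $\gamma_i\le2N\eps/\Gamma\le1/32$, so $i$ is kept. If $\|w-v_i\|_\infty\ge\Gamma$, then some real coordinate of $w-v_i$ has magnitude at least $\Gamma/2$. After fixing the other coordinates of $\rho$, the inner product is uniform on an interval of some length $\lambda\ge1$. Hence $\Pr[\gamma_i\le1/8]\le\lceil\lambda\rceil/(4\lambda)\le1/2$, and $i$ is discarded with probability at least $1/2$. Repeat $\lceil\log(M/\delta)\rceil$ times and take a union bound.
\end{proof}

\subsection{Local spectra of strings}

Fix the parameters
\[
R=26L,\qquad b=\lfloor k/(2R)\rfloor,\qquad d_0=\lfloor b/4\rfloor,\qquad D=\lfloor k/10\rfloor,\qquad I=[D,4D].
\]
Thus $k/3\le Rb\le k/2$ and $d_0=\Theta(k/L)$. Let $\varphi$ be the distribution of the sum of $R$ independent uniform elements of $[0,b-1]$. It is supported on integers $0\le j\le k/2-R$. Fix $j^*$ with $\varphi(j^*)\ge1/k$, and call
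\[
\ymid=y[j^*+D,\,j^*+4D]
\]
the \emph{middle} of the pattern. For a string $w$, extended by zeros to all of $\Z$, and a frequency $\theta\in\R$, define
\[
F_\theta w(t)=\sum_j\varphi(j)\,e(-\theta j)\,w[t+j]\qquad(t\in\Z).
\]
This is linear in $w$ and has magnitude at most $1$. For $t\in[0,5D]$ the sum involves only positions in $[0,k-1]$. Therefore, for any string $z$,
\begin{equation}\label{eq:shift}
y\text{ occurs in $z$ at }s\quad\Longrightarrow\quad F_\theta z(s+t)=F_\theta y(t)\ \text{ for all }t\in[0,5D].
\end{equation}

The window was chosen to make $F_\theta w$ smooth. Let $\tau$ be the shift operator, $(\tau f)(t)=f(t+1)$.

\begin{lemma}\label{lem:smooth}
Let $w$ be a binary string, $u=F_\theta w$, and $G(t)=e(-\theta t)u(t)$. For all integers $h\ge1$ and $0\le r\le R$,
\[
\|(\tau^h-e(\theta h))^ru\|_\infty=\|(\tau^h-1)^rG\|_\infty\le(2h/b)^r.
\]
\end{lemma}
\begin{proof}
The equality follows by iterating the identity
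$(\tau^h-e(\theta h))u\,(t)=e(\theta h)e(\theta t)\cdot(\tau^h-1)G\,(t)$.
For the inequality, put $g(i)=e(-\theta i)w[i]$ and $A=(1+\tau+\cdots+\tau^{b-1})/b$. Then $G=A^Rg$ and $\|g\|_\infty\le1$. On $\ell_\infty$, the operator $A$ has norm at most $1$, and
\[
(\tau^h-1)A=\tfrac1b(\tau^b-1)(1+\tau+\cdots+\tau^{h-1})
\]
has norm at most $2h/b$. Since these operators commute, the bound follows.
\end{proof}

The first consequence is that the whole sequence $F_\theta y$ can be made public cheaply.

\begin{lemma}\label{lem:learn}
For a public $\theta$, a deterministic protocol of cost $O(L^2)$ computes a public function $\tilde u$ with $|\tilde u(t)-F_\theta y(t)|\le K^{-25}$ for all $t\in[0,5D]$.
\end{lemma}
\begin{proof}
It suffices for each player to describe $F_\theta w$, where $w$ is that player's share of $y$, to within $2^{1-R}=2K^{-26}$. Equivalently, the player describes the function $G$ of Lemma~\ref{lem:smooth}. Cover $[0,5D]$ by $O(1)$ intervals of the form $\{t_0+m:0\le m\le k/40\}$ and treat each separately. With $\nabla=\tau-1$, Newton's formula reads
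\[
G(t_0+m)=\sum_{j<R}\binom mj\nabla^jG(t_0)+\sum_{i=0}^{m-R}\binom{m-1-i}{R-1}\nabla^RG(t_0+i).
\]
By Lemma~\ref{lem:smooth} and $Rb\ge k/3$, the second sum has magnitude at most
\[
\binom mR\Big(\frac2b\Big)^R\le\Big(\frac{6m}{Rb}\Big)^R\le2^{-R}.
\]
The numbers $(b/2)^j\nabla^jG(t_0)$, for $j<R$, have magnitude at most $1$. The player sends each of them to within $2^{-2R}$, using $O(R^2)$ bits in all. The resulting error in the first sum is at most
\[
2^{-2R}\sum_j\frac{(2m/b)^j}{j!}\le2^{-2R}\exp(0.15R)\le2^{-R}.\qedhere
\]
\end{proof}

The second consequence is the dichotomy mentioned in the introduction. A \emph{tone} is a function $t\mapsto a\,e(pt/q)$, where $0\le p<q$ are coprime integers. We call $a\in\C$ its \emph{amplitude} and $q$ its \emph{denominator}. Let $\T$ be the set of tones with $q\le d_0$, $a\in K^{-10}(\Z+\mathrm i\Z)$, and $|a|\le2$. Note that $|\T|\le K^{O(1)}$.

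\begin{lemma}\label{lem:tone}
Let $u=F_\theta y$ and $1\le d\le d_0$. Suppose that $|u(t+d)-u(t)|\le K^{-22}$ whenever $t,t+d\in I$. Then some $f\in\T$ satisfies $|u(t)-f(t)|\le3K^{-9}$ for all $t\in I$.
\end{lemma}
\begin{proof}
Let $\bar u$ be the $d$-periodic function on $\Z$ that agrees with $u$ on $[D,D+d-1]$. By telescoping, $|u-\bar u|\le K^{-21}$ on $I$. Put $r=10L$, and let $h\in[1,d]$ and $t\in[D,D+d-1]$. The points $t,t+h,\ldots,t+rh$ all lie in $I$, because $(r+1)d\le Rb/4\le3D$. Since $2h/b\le1/2$, Lemma~\ref{lem:smooth} gives
\begin{equation}\label{eq:ubar}
\big|(\tau^h-e(\theta h))^r\bar u\,(t)\big|\le2^{-r}+2^rK^{-21}\le2K^{-10}.
\end{equation}
Write $\bar u(t)=\sum_{p=0}^{d-1}c_p\,e(pt/d)$, so that $|c_p|\le1$. The bound~\eqref{eq:ubar} holds on a full period. Taking Fourier coefficients, we get
\begin{equation}\label{eq:coef}
|c_p|\cdot|e(hp/d)-e(h\theta)|^r\le2K^{-10}\qquad\text{for all $p$ and all }h\in[1,d].
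\end{equation}

Choose $p_0$ to minimize $\|p_0/d-\theta\|$. For any other $p$, the number $\xi=\|p/d-\theta\|$ satisfies $1/(2d)\le\xi\le1/2$. Then $h=\lceil1/(4\xi)\rceil$ lies in $[1,d]$ and satisfies $1/4\le h\xi\le3/4$, so $|e(hp/d)-e(h\theta)|\ge1$. By~\eqref{eq:coef}, $|c_p|\le2K^{-10}$. It follows that on $I$,
\[
|u(t)-c_{p_0}e(p_0t/d)|\le K^{-21}+2K^{-9}.
\]
To obtain $f$, reduce $p_0/d$ to lowest terms and round $c_{p_0}$ to the grid, which adds at most $K^{-10}$.
\end{proof}

Finally, if a proposed period is wrong, the players can find a frequency that shows this.

\begin{lemma}\label{lem:witness}
Suppose that a public integer $Q$ is not a period of $\ymid$. With $O(L)$ bits and error probability $O(1/K)$, the players can find $\theta$ and $t$ such that $t,t+Q\in I$ and
\[
|F_\theta y(t+Q)-F_\theta y(t)|\ge K^{-4}.
\]
\end{lemma}
\begin{proof}
For $\theta\in\{0,1/k,\ldots,(k-1)/k\}$ and $t$ with $t,t+Q\in I$, let $\Delta(\theta,t)=F_\theta y(t+Q)-F_\theta y(t)$. Since $\varphi$ is supported in $[0,k-1]$, Fourier inversion gives
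\[
\frac1k\sum_\theta e(\theta j^*)\Delta(\theta,t)=\varphi(j^*)\big(y[j^*+t+Q]-y[j^*+t]\big).
\]
By assumption the right side has magnitude at least $1/k$ for some $t$, so some $|\Delta(\theta,t)|$ is at least $1/K$. List the real and imaginary parts of all $\Delta(\theta,t)$ in a shared vector $w$. It has at most $2K^2$ entries, and one of them has magnitude at least $1/(2K)$.

Draw a public uniform real number $\rho$ between $0$ and $1$. Alice forms the integers $\lfloor2Kw^A_i+\rho\rfloor$ and Bob forms the integers $\lfloor-2Kw^B_i+\rho\rfloor$, all of magnitude $O(K)$. Their $i$th integers certainly differ if $|w_i|\ge1/(2K)$, and they differ with probability at most $2K^{-3}$ if $|w_i|<K^{-4}$. So the two lists differ, and with probability at least $1-4/K$ they differ only at entries with $|w_i|\ge K^{-4}$. The players find the first difference using Lemma~\ref{lem:first}.
\end{proof}

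\subsection{Upper bound}

The protocol first analyzes the pattern, once, at cost $O(L^2)$. It then spends $O(L)$ bits on each group of $D+1$ consecutive starting positions. The first phase produces the following object.

\begin{definition}
A \emph{locator} for $y$ consists of a linear map $\Lambda\colon\C^{k+D}\to\C^N$ with $N\le K$, vectors $v_0,\ldots,v_D\in\C^N$, and a number $\sigma>0$, such that for all $z\in\{0,1\}^{k+D}$ and $s\in[0,D]$,
\[
y\text{ occurs in $z$ at }s\quad\Longrightarrow\quad\|\Lambda z-v_s\|_\infty\le\sigma/K^2.
\]
The locator \emph{separates} $s$ and $s'$ if $\|v_s-v_{s'}\|_\infty\ge\sigma$.
\end{definition}

\begin{lemma}\label{lem:locator}
With $O(L^2)$ bits and error probability $O(L/K)$, the players can compute a public locator for $y$ and reach one of the following outcomes:
\begin{enumerate}[label=(\alph*),noitemsep]
\item the locator separates all $s,s'$ with $0<|s-s'|\le d_0$;
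\item they know a period $Q\le d_0$ of $\ymid$, and the locator separates all $s,s'$ with $s\not\equiv s'\pmod Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
The players maintain a list of pairs $(\theta_i,f_i)$ with $f_i\in\T$, and the least common multiple $Q$ of the denominators of the $f_i$. Initially the list is empty and $Q=1$. They repeat the following steps.
\begin{enumerate}
\item If $Q>d_0$, stop. Otherwise test whether $Q$ is a period of $\ymid$ (Lemma~\ref{lem:first}), and stop if it is.
\item Find $\theta$ and $t$ as in Lemma~\ref{lem:witness}. Let $u=F_\theta y$.
\item Apply Lemma~\ref{lem:lookup} to the shared vector $u|_I$ and the dictionary $\{f|_I:f\in\T\}$, with $\eps=3K^{-9}$, $\Gamma=K^{-7}$, and $\delta=K^{-2}$. If some tone is returned, append $(\theta,f)$ to the list for the first such tone $f$, update $Q$, and go to Step~1.
\item If no tone is returned, compute $\tilde u$ as in Lemma~\ref{lem:learn} and stop.
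\end{enumerate}

Suppose that no subroutine errs. A tone $f$ appended in Step~3 is within $K^{-7}$ of $u$ on $I$, so
\[
|f(t+Q)-f(t)|\ge K^{-4}-2K^{-7}\ge K^{-4}/2.
\]
Hence its amplitude has magnitude at least $K^{-4}/4$, and its denominator does not divide the current $Q$. So the update at least doubles $Q$, and there are at most $L+1$ iterations. (The players abort if there are more.) Steps~1--3 cost $O(L)$ bits and err with probability $O(1/K)$ per iteration, and Step~4 is run at most once. This gives the stated cost and error. It remains to define the locator.

\paragraph{Stopping in Step 1.}
Put
\[
\Lambda z=\big(F_{\theta_i}z(2D)\big)_i,\qquad v_s=\big(f_i(2D-s)\big)_i,\qquad\sigma=K^{-5}.
\]
For $s\in[0,D]$ we have $2D-s\in I$, and $f_i$ is within $K^{-7}$ of $F_{\theta_i}y$ on $I$. By~\eqref{eq:shift}, this is a locator. (If the list is empty, then $N=0$, all norms are $0$, and $Q=1$.) Suppose that $Q$ does not divide $s-s'$. Then some $f_i(t)=a\,e(pt/q)$ has $q\nmid s-s'$, and
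\[
|f_i(2D-s)-f_i(2D-s')|=|a|\cdot|e(p(s-s')/q)-1|\ge\frac{K^{-4}}4\cdot\frac4q\ge\sigma.
\]
So we have outcome (a) if $Q>d_0$, and outcome (b) otherwise.

\paragraph{Stopping in Step 4.}
Put
\[
\Lambda z=\big(F_\theta z(t)\big)_{t\in[D,5D]},\qquad v_s=\big(\tilde u(t-s)\big)_{t\in[D,5D]},\qquad\sigma=K^{-23}.
\]
All the arguments $t-s$ lie in $[0,5D]$, so this is a locator by~\eqref{eq:shift} and Lemma~\ref{lem:learn}. Let $s,s'\in[0,D]$ with $s'=s+d$ and $1\le d\le d_0$. Since Step~3 returned nothing, no tone of $\T$ is within $3K^{-9}$ of $u$ on $I$. By Lemma~\ref{lem:tone} there is a $t$ with $t,t+d\in I$ and $|u(t+d)-u(t)|>K^{-22}$. In coordinate $t+s'\in[D,5D]$, the vectors $v_s$ and $v_{s'}$ have entries $\tilde u(t+d)$ and $\tilde u(t)$. These differ by at least $K^{-22}-2K^{-25}\ge\sigma$, so we have outcome (a).
\end{proof}

We now use the locator to search one piece of the text.

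\begin{lemma}\label{lem:window}
Suppose that the protocol of Lemma~\ref{lem:locator} has succeeded, and let the bits of $z\in\{0,1\}^{k+D}$ be split between the players. With $O(L)$ bits and error probability $O(K^{-2})$, they can find the leftmost occurrence of $y$ in $z$ or report that there is none.
\end{lemma}
\begin{proof}
All subroutines are run with error probability $K^{-2}$, and we assume that none of them errs. (The players abort if the cost bound would be exceeded.) Apply Lemma~\ref{lem:lookup} to $\Lambda z$ and $v_0,\ldots,v_D$, with $\eps=\sigma/K^2$ and $\Gamma=\sigma/2$. The resulting list $\List$ contains every occurrence. By the triangle inequality, no two of its members are separated. If it is empty, the players are done.

\paragraph{Outcome (a).}
Here $|\List|\le D/d_0+1=O(L)$. The players apply Lemma~\ref{lem:batch} to the vectors $z[s,s+k-1]-y$, for $s\in\List$ in increasing order.

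\paragraph{Outcome (b).}
Here $\List$ lies in a single residue class modulo $Q$. We show how to compute one candidate that equals the leftmost occurrence whenever there is an occurrence. The players then check it using Lemma~\ref{lem:batch}.

Call $i$ a \emph{break} of a string $w$ if $w[i]$ and $w[i+Q]$ are both defined and differ. By Lemma~\ref{lem:first}, the nearest break on either side of a given position can be found with $O(L)$ bits. Let $c=j^*+2D$. As $Q\le D$ is a period of $\ymid$, the pattern has no break in $[c-D,c]$. The players determine which of the following cases holds.
\begin{itemize}
\item \emph{$y$ has a break after $c$.} Let $i$ be the first one. If $y$ occurs at $s\in[0,D]$, then position $c$ of $z$ is aligned with position $c-s\in[c-D,c]$ of $y$. So the first break of $z$ after $c$ is $s+i$. Finding that break determines $s$.
\item \emph{$y$ has a break before $c-D$.} Let $i$ be the last one. In the same way, if $y$ occurs at $s$, then the last break of $z$ before $c$ is $s+i$. Again this determines $s$.
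\item \emph{$y$ has no break.} The candidate is the least $s_0\ge0$ in the residue class of $\List$ such that $z$ has no break in $[s_0,c]$. It is determined by the last break of $z$ at or before $c$, if any. Suppose that $y$ occurs at $s$. Then $z$ has no break in $[s,s+k-1-Q]$, and this interval contains $c$. Hence $s_0\le s$, and $z$ has no break in $[s_0,s+k-1-Q]$. So $z[s_0,s+k-1]$ has period $Q$. Since $s_0\equiv s\pmod Q$, the pattern also occurs at $s_0$.
\end{itemize}
If a required break does not exist, or the candidate falls outside $[0,D]$, there is no occurrence.
\end{proof}

The next lemma completes the proof of the upper bound in Theorem~\ref{thm:comm}.

\begin{lemma}\label{lem:upper}
For $k\ge\sqrt n$ and any bipartition of $(x,y)$, a randomized protocol of cost $O(\log k\cdot n/k+\log^2k)$ finds the leftmost occurrence of $y$ in $x$ or reports that there is none. Its error probability is $O(\log k/k)$.
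\end{lemma}
\begin{proof}
Run Lemma~\ref{lem:locator} once, and pad $x$ on the right with zeros. For every multiple $t\le n-k$ of $D+1$, apply Lemma~\ref{lem:window} to $z=x[t,t+k+D-1]$. Output the leftmost occurrence found, provided that it starts at a position at most $n-k$. There are $O(n/k)\le O(K)$ applications. So the total cost is $O(L^2+Ln/k)$, and the error probability is $O(L/K)+O(K)\cdot O(K^{-2})$.
\end{proof}

\subsection{Period finding}

\period*

We use the classical periodicity lemma~\cite{LS62}: a string of length at least $p+q$ with periods $p$ and $q$ also has period $\gcd(p,q)$.

\begin{proof}
Let $k=\lceil n/2\rceil$ and $y=x[0,k-1]$. By Lemma~\ref{lem:upper}, applied to the text $x[1,n-1]$, the players find the least $s\ge1$ at which $y$ occurs in $x$. This costs $O(\log^2n)$ bits. They test whether $s$ is a period of $x$ using Lemma~\ref{lem:first}, and output it if so. Otherwise, or if there is no such $s$, they report that $x$ has no period of length at most $n/2$.

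Any $s$ that they output is a period with $s\le n-k\le n/2$. Conversely, suppose that the shortest period of $x$ is $p\le n/2$. Then $y$ occurs at $p$, so $s$ exists and $s\le p$. The prefix of $x$ of length $s+k\ge s+p$ has periods $s$ and $p$, and hence period $g=\gcd(s,p)$. Since $g$ divides $p$ and this prefix contains $x[0,p-1]$, the whole of $x$ has period $g$. Thus $g=p$, which forces $s=p$.
\end{proof}

\subsection{Lower bound}

We reduce from the \emph{tribes} function. Alice holds $\alpha\in\{0,1\}^{\ell\times m}$, Bob holds $\beta\in\{0,1\}^{\ell\times m}$, and
\[
\Tribes_{\ell,m}(\alpha,\beta)=\bigwedge_{i=1}^\ell\bigvee_{j=1}^m(\alpha_{ij}\wedge\beta_{ij}).
\]

\begin{theorem}[\cite{JKS03}; see also~\cite{Wat20}]\label{thm:tribes}
For $\ell\ge1$ and $m\ge2$, the randomized communication complexity of $\Tribes_{\ell,m}$ is $\Omega(\ell m)$.
\end{theorem}

\begin{lemma}\label{lem:reduction}
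Let $p_1,\ldots,p_m$ be distinct primes, each at least $5$, with product $M$. Suppose that $2(2m+3)M\le k\le n/2$, and let $\ell=\lfloor n/(2k)\rfloor$. Then $\neg\Tribes_{\ell,m}$ reduces to $\SM$ without communication, for some bipartition and some fixed pattern.
\end{lemma}
\begin{proof}
A \emph{block} is a string of length $2m+3$ of the form
\[
110\,c_10\,c_20\cdots c_m0,
\]
and we call $c_j$ its $j$th \emph{data bit}. In a concatenation of blocks, possibly followed by zeros, the substring $11$ occurs only at the beginnings of blocks. Let $h=\lfloor k/(2m+3)\rfloor$, so that $h\ge2M$.

\paragraph{The construction.}
Consider the infinite sequence of blocks, numbered $t=0,1,\ldots$, in which the $j$th data bit of block $t$ is $1$ exactly when $t\equiv0$ or $t\equiv1\pmod{p_j}$. The pattern $y$ consists of the first $k$ bits of this sequence. It contains $h$ complete blocks.

The text $x$ consists of $\ell$ \emph{segments} followed by zeros. Each segment has $2h$ blocks, numbered $t=0,\ldots,2h-1$, and hence at most $2k$ bits. In segment $i$, the $j$th data bit of block $t$ is given by the following table.
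\[
\begin{array}{c|ccccc}
t\bmod p_j&-1&0&1&2&\text{other}\\\hline
\text{data bit}&\beta_{ij}&1-\alpha_{ij}&1-\beta_{ij}&\alpha_{ij}&0
\end{array}
\]
Alice owns the bits that depend on $\alpha$, and Bob owns all other bits. Let $S_{ij}\subseteq\Z/p_j\Z$ be the set of residues at which this data bit is $1$. Then
\[
S_{ij}=\begin{cases}
\{0,1\}+(\alpha_{ij}-\beta_{ij})&\text{if }\alpha_{ij}\wedge\beta_{ij}=0,\\
\{-1,2\}&\text{if }\alpha_{ij}\wedge\beta_{ij}=1.
\end{cases}
\]
The set $\{-1,2\}$ is not a translate of $\{0,1\}$, because $3\not\equiv\pm1\pmod{p_j}$.

\paragraph{Correctness.}
Suppose that $\Tribes_{\ell,m}(\alpha,\beta)=0$, so that some $i$ has $\alpha_{ij}\wedge\beta_{ij}=0$ for all $j$. By the Chinese remainder theorem there is a $t_0\in[0,M-1]$ with $t_0\equiv\alpha_{ij}-\beta_{ij}\pmod{p_j}$ for all $j$. Since $t_0+h\le2h-1$, the pattern fits in segment $i$ starting from block $t_0$, and all of its bits match there.

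Conversely, suppose that $y$ occurs in $x$. Its $h$ complete blocks each begin with $11$, so they are aligned with $h$ consecutive blocks of the text. These meet at most two segments. Hence some segment $i$ contains at least $h/2\ge M$ consecutive blocks of the occurrence. Their numbers cover all residues modulo each $p_j$, so each $S_{ij}$ is a translate of $\{0,1\}$. Therefore $\alpha_{ij}\wedge\beta_{ij}=0$ for all $j$, and $\Tribes_{\ell,m}(\alpha,\beta)=0$.
\end{proof}

Take $p_1,p_2,\ldots$ to be the primes $5,7,11,\ldots$, and take the largest $m$ that Lemma~\ref{lem:reduction} allows. The product of the first $m$ of these primes is $2^{\Theta(m\log m)}$, so $m=\Theta(\log k/\log\log k)$. For $k\ge490$ we have $m\ge2$, and Theorem~\ref{thm:tribes} gives the first term of the lower bound. For $2\le k<490$ that term is $\Theta(n)$, and it is given by the lower bound of~\cite[Theorem~1.1]{GGRS19} for the pattern $1^k$.

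The second term comes from a one-way lower bound in the style of~\cite{BJKK04}. In the \emph{augmented index} problem, Alice holds $w_1\cdots w_m\in\{0,1\}^m$, Bob holds $i\in[1,m]$ and $w_1\cdots w_{i-1}$, and Bob must output $w_i$. A randomized protocol in which only Alice speaks needs $\Omega(m)$ bits~\cite{MNSW98,BJKK04}.

\begin{lemma}\label{lem:logk}
Let $k\le n/2$. If Alice holds $x$ and Bob holds $y$, then $\SM$ has randomized communication complexity $\Omega(\log k)$.
\end{lemma}
\begin{proof}
We may assume that $k$ is large. Let $m=\lfloor k/2\rfloor-1$. Given an instance of augmented index, set
\[
x=0^k\,1\,w_1\cdots w_m\,0^{n-k-1-m},\qquad y=0^{k-1-i}\,1\,w_1\cdots w_{i-1}\,1.
\]
The pattern begins with more than $m$ zeros, and only the first $1$ of $x$ is immediately preceded by that many zeros. So any occurrence aligns the first $1$ of $y$ with the first $1$ of $x$, which gives $\SM(x,y)=w_i$. A protocol of cost $c$ can be made one-way at cost $O(2^c)$: Alice sends her bit at every node of the protocol tree where she speaks. Hence $2^c\ge\Omega(m)$.
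\end{proof}

Using the harder of the two bipartitions completes the proof of Theorem~\ref{thm:comm}.

\section{Threshold Circuits}

It remains to derive Theorem~\ref{thm:threshold}, by the argument used in~\cite{GGRS19}.
\threshold*

\begin{proof}
Under any bipartition of its $N$ inputs, a threshold gate with arbitrary weights can be evaluated with $O(\log(N/\delta))$ bits and error probability $\delta$~\cite{Nis93}. Consider a circuit for $\SM$ with $s$ gates. We may assume that $s\le n$. The players evaluate the gates in topological order, each with $\delta=1/(3s)$, treating the values of earlier gates as public constants. This is a randomized protocol of cost $O(s\log n)$ under every bipartition. Theorem~\ref{thm:comm} now gives $s\log n\ge\Omega(\frac{\log k}{\log\log k}\cdot n/k)$.
\end{proof}

\begin{thebibliography}{GKKPU20}\small

\bibitem[AGMP13]{AGMP13}
A.~Andoni, A.~Goldberger, A.~McGregor, and E.~Porat.
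Homomorphic fingerprints under misalignments: Sketching edit and shift distances.
In \emph{STOC}, 2013.

\bibitem[BJKK04]{BJKK04}
Z.~Bar-Yossef, T.~S. Jayram, R.~Krauthgamer, and R.~Kumar.
The sketching complexity of pattern matching.
In \emph{RANDOM}, pages 261--272, 2004.

\bibitem[Bou12]{Bou12}
P.~T. Boufounos.
Universal rate-efficient scalar quantization.
\emph{IEEE Transactions on Information Theory}, 58(3), 2012.

\bibitem[CM11]{CM11}
M.~S. Crouch and A.~McGregor.
Periodicity and cyclic shifts via linear sketches.
In \emph{APPROX/RANDOM}, 2011.

\bibitem[EJS10]{EJS10}
F.~Erg\"un, H.~Jowhari, and M.~Sa\u{g}lam.
Periodicity in streams.
In \emph{APPROX/RANDOM}, 2010.

\bibitem[FRPU94]{FRPU94}
U.~Feige, P.~Raghavan, D.~Peleg, and E.~Upfal.
Computing with noisy information.
\emph{SIAM Journal on Computing}, 23(5), 1994.

\bibitem[Gab46]{Gab46}
D.~Gabor.
Theory of communication.
\emph{Journal of the Institution of Electrical Engineers}, 93, 1946.

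\bibitem[GGRS19]{GGRS19}
A.~Golovnev, M.~G\"o\"os, D.~Reichman, and I.~Shinkar.
String matching: Communication, circuits, and learning.
In \emph{APPROX/RANDOM}, pages 56:1--56:20, 2019.
Numbered statements refer to arXiv:1709.02034.

\bibitem[GKKPU20]{GKKPU20}
S.~Golan, T.~Kociumaka, T.~Kopelowitz, E.~Porat, and P.~Uzna\'nski.
Improved circular $k$-mismatch sketches.
In \emph{APPROX/RANDOM}, 2020. arXiv:2006.13673.

\bibitem[IK14]{IK14}
P.~Indyk and M.~Kapralov.
Sample-optimal Fourier sampling in any constant dimension.
In \emph{FOCS}, 2014.

\bibitem[JKS03]{JKS03}
T.~S. Jayram, R.~Kumar, and D.~Sivakumar.
Two applications of information complexity.
In \emph{STOC}, 2003.

\bibitem[KNW26]{KNW26}
T.~Kociumaka, J.~Nogler, and P.~Wellnitz.
The communication complexity of pattern matching with edits revisited.
arXiv:2604.15601, 2026.

\bibitem[LS62]{LS62}
R.~C. Lyndon and M.-P. Sch\"utzenberger.
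The equation $a^M=b^Nc^P$ in a free group.
\emph{Michigan Mathematical Journal}, 9(4), 1962.

\bibitem[MNSW98]{MNSW98}
P.~B. Miltersen, N.~Nisan, S.~Safra, and A.~Wigderson.
On data structures and asymmetric communication complexity.
\emph{Journal of Computer and System Sciences}, 57(1), 1998.

\bibitem[New91]{New91}
I.~Newman.
Private vs.\ common random bits in communication complexity.
\emph{Information Processing Letters}, 39(2), 1991.

\bibitem[Nis93]{Nis93}
N.~Nisan.
The communication complexity of threshold gates.
In \emph{Combinatorics, Paul Erd\H{o}s is Eighty}, volume~1, 1993.

\bibitem[PP09]{PP09}
B.~Porat and E.~Porat.
Exact and approximate pattern matching in the streaming model.
In \emph{FOCS}, 2009.

\bibitem[RV03]{RV03}
H.~Ramesh and V.~Vinay.
String matching in $\tilde O(\sqrt n+\sqrt m)$ quantum time.
\emph{Journal of Discrete Algorithms}, 1(1), 2003.

\bibitem[Uzn26]{Uzn26}
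P.~Uzna\'nski.
Small-space streaming Hamming approximation.
arXiv:2611.24768, 2026.

\bibitem[Vio15]{Vio15}
E.~Viola.
The communication complexity of addition.
\emph{Combinatorica}, 35(6), 2015.

\bibitem[Wat20]{Wat20}
T.~Watson.
Communication complexity with small advantage.
\emph{Computational Complexity}, 29(1), 2020.

\end{thebibliography}
\end{document}
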